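\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\co}{\overline}
\newcommand{\F}{\mathcal F}

\title{Excluding a forest and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the graphs containing neither $H$ nor its complement as an induced subgraph have chromatic number
at most linear in their clique number if and only if $H$ or its complement is a forest with no five-vertex path.
When $H$ is the five-vertex path, we show that the best bound has order $\omega^{\log_2(5/2)}$.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We say $G$ {\em contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$;
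otherwise $G$ is {\em $H$-free}. We write $\co G$ for the complement of $G$, $kG$ for the disjoint union of $k$ copies of $G$,
and $P_k$ for the $k$-vertex path. The {\em double star} $S_t$ is the tree with two adjacent {\em centres}, each
adjacent to $t$ leaves. (See figure \ref{fig:star}.) A forest is $P_5$-free exactly when it is contained in $tS_t$ for some $t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,every node/.style={inner sep=1.5pt,fill=black,circle,draw}]
\node (a) at (0,0) {}; \node (b) at (1.5,0) {};
\node (a1) at (-1,.7) {}; \node (a2) at (-1,-.7) {};
\node (b1) at (2.5,.7) {}; \node (b2) at (2.5,-.7) {};
\draw (a1)--(a)--(b)--(b1) (a2)--(a) (b2)--(b);
\node (c) at (5.5,0) {}; \node (d) at (9,0) {};
\node (c1) at (6.5,.7) {}; \node (c2) at (6.5,-.7) {};
\node (d1) at (8,.7) {}; \node (d2) at (8,-.7) {};
\draw (c)--(c1)--(d1)--(d)--(d2)--(c2)--(c) (c1)--(c2)--(d1)--(d2)--(c1);
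\end{tikzpicture}
\caption{The double star $S_2$ and its complement.}\label{fig:star}
\end{figure}

A {\em $\chi$-binding function} for a class is a function $f$ with $\chi(G)\le f(\omega(G))$ for all its members,
where $\chi$ and $\omega$ denote chromatic number and clique number. The class is {\em linearly $\chi$-bounded} if $f$ can be
chosen linear. Gy\'arf\'as~\cite{gyarfas} asked for the best $\chi$-binding function for the $(H,\co H)$-free graphs
when $H$ is a forest; see also \cite[Problem 1]{ck}.

The question has mostly been studied one small forest at a time. Sharp linear bounds were found for $P_4+P_1$ by
Karthick and Maffray~\cite{km}, for the fork by Chudnovsky, Cook and Seymour~\cite{ccs}, for $P_3+P_2$ by
Char and Karthick~\cite{ck}, and for $P_3+2P_1$ by Prashant and Francis Raj~\cite{pf}. For double stars there is a polynomial
bound, due to Scott, Seymour and Spirkl~\cite{sss}, which holds even if the complement is not excluded.
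We determine all the graphs for which the answer is linear.

\begin{thm}\label{main}
Let $H$ be a graph. The class of $(H,\co H)$-free graphs is linearly $\chi$-bounded if and only if one of $H,\co H$ is a $P_5$-free forest.
\end{thm}

Thus $P_5$ is the only obstruction among forests. Put $\gamma=\log_2(5/2)=1.32\ldots$.
Fouquet, Giakoumakis, Maire and Thuillier~\cite{fgmt} showed that $(P_5,\co{P_5})$-free graphs satisfy
$\chi\le\binom{\omega+1}{2}$, and that they can have $\chi\ge\omega^\gamma$. In the last section we close this gap.

\begin{thm}\label{p5}
Every non-null $(P_5,\co{P_5})$-free graph $G$ satisfies $\chi(G)\le (4\omega(G)^\gamma-1)/3$.
\end{thm}

Our proof of \ref{main} uses compactness, and gives no explicit constant. We do not determine the order of the best
binding function for forests that properly contain $P_5$.

\section{Operations that keep the bound linear}

Until the last section, fix an integer $t\ge2$ and let $S=S_t$; all constants may depend on $t$. A graph is {\em admissible}
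if it is $(tS,\co{tS})$-free.

We often identify a vertex set with the subgraph it induces. Two disjoint sets form a {\em complete} pair if all edges between them are
present, an {\em anticomplete} pair if none is, and a {\em pure} pair in either case. The {\em join} of disjoint graphs is formed by making
them pairwise complete. A graph is {\em anticonnected} if its complement is connected, and its {\em anticomponents} are the
complements of the components of its complement. We write $N(v)$ for the set of neighbours of $v$, $M(v)$ for
$V(G)\setminus(N(v)\cup\{v\})$, and $C(R)$ for the set of vertices adjacent to every vertex of $R$.

Let $\alpha$ denote stability number, and let $\theta(G)=\chi(\co G)$. Let $\zeta(X)$ be the least number of sets, each a clique or a
stable set, with union $X$. Let $\beta(X)$ be the least real $b\ge0$ such that
\[
\chi(Y)\le b\,\omega(Y)\quad\text{and}\quad\theta(Y)\le b\,\alpha(Y)\qquad\text{for all }Y\subseteq X.
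\]
Both $\zeta$ and $\beta$ are monotone, subadditive, and unchanged when $G$ is replaced by $\co G$. If $(X,Y)$ is pure then
$\beta(X\cup Y)=\max(\beta(X),\beta(Y))$.

We need a theorem of Chudnovsky, Scott and Seymour~\cite{css}.

\begin{thm}\label{css}
For all graphs $H,J$ there exists $p$ such that the vertex set of every $(H,J)$-free graph can be partitioned into at most $p$ sets,
each of which is stable, or $H'$-free for some component $H'$ of $H$, or $J'$-free for some anticomponent $J'$ of $J$.
\end{thm}

Kierstead and Penrice~\cite{kp} proved that the $T$-free graphs have a $\chi$-binding function whenever $T$ is a tree of radius two,
and in particular when $T=S$. Together with \ref{css}, for $H=tS$ and $J=K_{r+1}$, this gives:

\begin{thm}\label{kappa}
For every $r$ there exists $\kappa(r)$ such that, for every admissible $G$, if $\omega(G)\le r$ then $\chi(G)\le\kappa(r)$, and
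if $\alpha(G)\le r$ then $\theta(G)\le\kappa(r)$. In both cases $\zeta(G),\beta(G)\le\kappa(r)$.
\end{thm}

The first part of the next statement is essentially in \cite{cs}.

\begin{thm}\label{pure}
For every integer $m\ge1$ there exists $a$ such that, if $X,Y$ are sets in an admissible graph with $\zeta(X),\zeta(Y)>a$, then
\begin{itemize}
\item some $W\subseteq X$ has $|W|=m^2$ and $\zeta(W)\ge m$; and
\item there is a pure pair $(X',Y')$ with $X'\subseteq X$, $Y'\subseteq Y$ and $\zeta(X'),\zeta(Y')\ge m$.
\end{itemize}
\end{thm}
\Proof
By \ref{css} and \ref{kappa}, if $a$ is large then $X$ contains $mK_m$ or its complement, and $\zeta(mK_m)=m$. For the second part,
take $W\subseteq X$ with $|W|=4m^2$ and $\zeta(W)\ge2m$, and classify the vertices of $Y\setminus W$ by their neighbours in $W$.
If $a$ is large, some class $Y'$ has $\zeta(Y')\ge m$. One of $W\cap C(Y')$, $W\setminus C(Y')$ serves as $X'$.
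This proves \ref{pure}.~\bbox

There are two ways in which we shall build graphs with $\beta$ bounded. Call a graph {\em $m$-simple} if it can be made from null graphs
by repeatedly taking disjoint unions, taking joins, and adding a vertex $v$ with $\zeta(N(v))\le m$.
Induced subgraphs of $m$-simple graphs are $m$-simple.

\begin{thm}\label{simple}
If $G$ is admissible and $m$-simple, then $\beta(G)\le(m+1)\kappa(m+1)$.
\end{thm}
\Proof
By \ref{kappa}, it is enough to prove the following, which we do by induction on $|V(G)|$:
\begin{itemize}
\item $V(G)$ can be partitioned into $(m+1)\omega(G)$ possibly empty sets, each with $\omega\le m+1$; and
\item some $T\subseteq V(G)$ has $\omega(T)\le m+1$ and $\theta(G)\le(m+1)|T|$.
\end{itemize}
Both statements pass to disjoint unions and joins. So let $v$ be the last vertex added, and write $N(v)=A\cup B$, where $A$ is a union
of at most $m$ cliques and $\omega(B)\le m$. Partition $G\setminus v$ into $(m+1)\omega(G)$ sets as in the first statement. Since
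$|A|\le m\omega(G)$, one of them is disjoint from $A$, and we add $v$ to it. For the second statement, add $v$ to the set $T$ obtained for
$G\setminus(A\cup\{v\})$. This proves \ref{simple}.~\bbox

A {\em $(b,r)$-ordering} of $G$ is a partition of $V(G)$, with a partial order on its parts, such that
\begin{itemize}
\item $\beta(P)\le b$ for every part $P$;
\item incomparable parts are anticomplete; and
\item no stable set meets more than $r$ members of a chain of parts.
\end{itemize}

\begin{thm}\label{order}
If $G$ is admissible and has a $(b,r)$-ordering, then $\beta(G)\le b\kappa(r)$.
\end{thm}
\Proof
The hypothesis passes to induced subgraphs, so we need only bound $\chi(G)$ and $\theta(G)$. Replace each part $P$ by a chain of
$\chi(P)$ stable sets with union $P$. In the new poset the union of an antichain is stable, and so $\chi(G)$ is at most the height.
Hence $\chi(G)\le b\sum\omega(P)$, summed over some chain of parts. Choose a largest clique from each of these parts. Their union
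has $\alpha\le r$, and so has at most $\kappa(r)\omega(G)$ vertices. Thus $\chi(G)\le b\kappa(r)\omega(G)$.

Next, replace each part $P$ by an antichain of $\theta(P)$ cliques with union $P$. This poset has width at most $b\alpha(G)$, and
by Dilworth's theorem it is covered by at most that many chains. The union of each chain has $\alpha\le r$, and so
$\theta(G)\le b\kappa(r)\alpha(G)$. This proves \ref{order}.~\bbox

Our main result is the following, and its proof will be finished in \ref{bounded2}.

\begin{thm}\label{bounded}
$\beta$ is bounded on the class of admissible graphs.
\end{thm}

\section{Excluding a join}

Let $J^k$ be the join of $k$ copies of $J$. The object of this section is to show:

\begin{thm}\label{join}
Let $\mathcal C$ be a hereditary class of admissible $S$-free graphs, and let $J$ be a non-null graph. If $\beta$ is bounded on the
$J$-free members of $\mathcal C$, then for each $k\ge1$ it is bounded on the $J^k$-free members of $\mathcal C$.
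\end{thm}

Let $\mu$ be a monotone, subadditive real function on the subsets of $V(G)$, with $\mu(\emptyset)=0$. Put
$\delta(u,v)=\mu(N(u)\setminus N(v))$; then $\delta(u,w)\le\delta(u,v)+\delta(v,w)$. For an integer $c\ge1$, we call $\mu$ a
{\em $c$-gauge} if
\begin{itemize}
\item $\mu(X)\le c$ whenever $\alpha(X)<2t$;
\item $\min(\delta(u,v),\delta(v,u))\le c$ for every edge $uv$; and
\item every $X$ with $\mu(X)>c$ includes a set $R$ with $|R|\le c$ and $\mu(C(R))\le c$.
\end{itemize}
A $c$-gauge restricts to a $c$-gauge on each induced subgraph. The following observation is like one used by Nguyen and Oum~\cite{no}.

\begin{thm}\label{near}
Let $\mu$ be a $c$-gauge, let $k\ge0$, and let $\mu(X)>c(k+1)$. Then the set of vertices $v$ with $\mu(X\setminus N(v))\le k$ has $\mu\le c$.
\end{thm}
\Proof
Otherwise this set includes some $R$ with $|R|\le c$ and $\mu(C(R))\le c$. But $X$ is covered by $C(R)$ and the sets
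$X\setminus N(r)$ $(r\in R)$, and so $\mu(X)\le c+ck$. This proves \ref{near}.~\bbox

\begin{thm}\label{degen}
For every $c$ there exists $d$ such that, if $\mu$ is a $c$-gauge on a non-null $S$-free graph, then $\mu(N(v))\le d$ for some vertex $v$.
\end{thm}
\Proof
Let $h=(t+2)c$ and $d=c(2h+2c+6)$, and suppose that $\mu(N(v))>d$ for all $v$. Define
\[
L(v)=\{x\in N(v):\delta(v,x)>h\},\qquad L'(v)=\{x\in N(v):\delta(v,x)>2h\}.
\]
Then $\delta(x,v)\le c$ for all $x\in L(v)$, and $\mu(N(v)\setminus L'(v))\le c$ by \ref{near}. In particular $\mu(L'(v))>c$.
Choose $v$ with $a=\alpha(L(v))$ minimum; thus $a\ge2t$.

\step{1}{If $x\in L'(v)$ then $\alpha(L(x)\setminus L(v))<t$.}
Suppose that $R\subseteq L(x)\setminus L(v)$ is stable, with $|R|=t$. Each $w\in R$ has
$\delta(v,w)\ge\delta(v,x)-\delta(w,x)>h$, and so $w\in M(v)$. Delete from $N(v)\setminus N(x)$ the vertex $x$ and all neighbours of
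vertices in $R$. What remains has $\mu>2h-c-tc>c$, and so includes a stable set of size $t$. This set, with $R\cup\{v,x\}$, induces $S$,
a contradiction. This proves (1).

\step{2}{There exist $x,y\in L'(v)$ with $\mu(N(x)\cap N(y))\le d-3c$.}
Choose $r_1,\ldots,r_k\in L'(v)$ with $k\le c$ and $\mu(C_k)\le c$, where $C_j$ means $C(\{r_1,\ldots,r_j\})$. Take $j$ maximum with
$\mu(C_j)>(c+2)c$; thus $1\le j<k$. Each of the sets
\[
N(r_1)\setminus N(v),\qquad N(v)\setminus L'(v),\qquad \{x:\delta(r_i,x)\le c\}\quad(1\le i\le j)
\]
has $\mu\le c$, the last ones by \ref{near}. So some $x\in C_j$ lies in none of them. Then $x\in L'(v)$, and $\delta(x,r_i)\le c$ for
$1\le i\le j$. Consequently $\mu(N(x)\cap N(r_{j+1}))\le\mu(C_{j+1})+jc\le(2c+2)c$. This proves (2).

\bigskip
Take $x,y$ as in (2), and suppose that $w\in L(x)$ and $w'\in L(y)$ are equal or adjacent. By symmetry we may assume that
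$\delta(w,w')\le c$. Then $\delta(w,x)\le c$ and $\delta(w,y)\le2c$, and so $\mu(N(w))\le d$, which is false. Hence $L(x),L(y)$ are disjoint and
anticomplete. By (1) and the choice of $v$, each includes a stable subset of $L(v)$ of size at least $a-t+1$. Therefore $a\ge2(a-t+1)$,
contrary to $a\ge2t$. This proves \ref{degen}.~\bbox

Let $s=10t^2$. A {\em biclique} is a set inducing $K_{s,s}$. The {\em core} of a set $X$ is the union of the bicliques included in $X$,
and a {\em block} of $X$ is the vertex set of a component of its core.

\begin{thm}\label{nobiclique}
There exists $b_0$ such that $\beta(G)\le b_0$ for every admissible $S$-free graph $G$ with no biclique.
\end{thm}
\Proof
For a suitable constant $c\ge s$, the function $\alpha$ is a $c$-gauge. Indeed, if $uv$ is an edge and both $N(u)\cap M(v)$ and
$N(v)\cap M(u)$ include very large stable sets, then the bipartite Ramsey theorem yields $S$ or a biclique; and if $R$ is stable of size $s$
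then $\alpha(C(R))<s$. By \ref{degen}, every non-null induced subgraph has a vertex whose neighbourhood has $\alpha\le d$. So $G$ is
$\kappa(d)$-simple, and \ref{simple} applies. This proves \ref{nobiclique}.~\bbox

\begin{thm}\label{touch}
Let $B,B'$ be bicliques in an $S$-free graph. Suppose that in each side of $B$ there are $2t$ vertices that each have fewer than $2t$
neighbours in each side of $B'$. Then $B,B'$ are disjoint and anticomplete.
\end{thm}
\Proof
Let $B_1$ consist of these $4t$ vertices; none is in $B'$. By the choice of $s$, there is a set $B_1'$, anticomplete to $B_1$, with $2t$
vertices from each side of $B'$. Suppose that $y\in B$ has $t$ neighbours in one side of $B_1'$. Then $y$ and a vertex of $B_1$ on the side
opposite to $y$ are the centres of a copy of $S$, with leaves in $B_1'$ and in $B_1$. So there is no such $y$, and likewise no vertex of
$B'$ has $t$ neighbours in one side of $B_1$. It follows that $B\cap B'=\emptyset$, and that the ends of any edge between $B,B'$ would be the
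centres of a copy of $S$ with leaves in $B_1\cup B_1'$. This proves \ref{touch}.~\bbox

\begin{thm}\label{spread}
Let $Y$ be a block of some set in an admissible $S$-free graph. Let $A\subseteq Y$ be nonempty, with $\alpha((N(y)\cap Y)\setminus A)<t$
for all $y\in A$. Then each side of each biclique in $Y$ has fewer than $t$ vertices outside $A$. Consequently $\beta(Y\setminus A)\le b_0$.
\end{thm}
\Proof
The first conclusion is clear for bicliques that meet $A$. By \ref{touch}, each of these is disjoint from and anticomplete to each
biclique in $Y\setminus A$. Since $Y$ is a connected union of bicliques, $Y\setminus A$ includes no biclique, and \ref{nobiclique} applies.
This proves \ref{spread}.~\bbox

\begin{thm}\label{local}
If $G$ is admissible and $S$-free, and $\beta(N(v))\le a$ for all $v$, then $\beta(G)\le(2s+1)a+3b_0$.
\end{thm}
\Proof
Let $Y$ be a block of $V(G)$, let $B_0\subseteq Y$ be a biclique, and let $Y_0$ be the set of vertices of $Y$ with no neighbour in $B_0$.
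Thus $\beta(Y\setminus Y_0)\le2sa$. Let $K$ be a block of $Y_0$.

\step{1}{Some vertex has a neighbour in $K$ and $t$ neighbours in one side of $B_0$.}
Suppose not. Since $Y$ is connected, there are bicliques $B\subseteq Y$ and $B'\subseteq K$ with an edge between $B\setminus K$ and $B'$.
Since $K$ is a block, $B\not\subseteq Y_0$. So by \ref{touch}, applied to $B,B_0$, some side of $B$ includes a set $P$ of $2t$ vertices, each with
$2t$ neighbours in a side of $B_0$. No vertex of $P$ has a neighbour in $K$. Suppose that a vertex $x'$ in the other side of $B$ has
$t$ neighbours in a side of $B'$. Then it has fewer than $t$ in each side of $B_0$, and so $x'$ and a vertex of $P$ are the centres of a copy of $S$
with leaves in $B'\cup B_0$. Hence there is no such $x'$. By \ref{touch}, $B,B'$ are anticomplete, a contradiction. This proves (1).

\bigskip
Let $x$ be as in (1). Since $G$ is $S$-free, \ref{spread} applies to $K$ with $A=N(x)\cap K$, and so $\beta(K)\le a+b_0$. Distinct blocks of a set are
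anticomplete, and the vertices outside its core have $\beta\le b_0$. Hence $\beta(Y_0)\le a+2b_0$, so $\beta(Y)\le(2s+1)a+2b_0$, and the
bound for $G$ follows in the same way. This proves \ref{local}.~\bbox

We can now deduce \ref{join}. By iteration it suffices to treat $k=2$, that is, to prove:

\begin{thm}\label{join2}
For every non-null graph $J$ and $b\ge1$ there exists $b'$ with the following property. If $G$ is admissible and $(S,J^2)$-free, and all its
$J$-free induced subgraphs have $\beta\le b$, then $\beta(G)\le b'$.
\end{thm}
\Proof
First we find a gauge.

\step{1}{$\beta$ is a $c$-gauge, for some $c$ depending only on $t,J,b$.}
The first condition follows from \ref{kappa}. If $\beta(X)>b$ then some $R\subseteq X$ induces $J$, and $C(R)$ is $J$-free; this gives the
third. For the second, let $uv$ be an edge and let $m$ be large. Suppose that both $N(u)\cap M(v)$ and $N(v)\cap M(u)$ contain $mJ$.
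Between each of the $m$ copies of $J$ in the first set and each of those in the second there is a non-edge. Colour each such pair of copies by the
ordered pair of vertices of $J$ corresponding to one of these non-edges. The bipartite Ramsey theorem gives anticomplete stable sets of size $t$, one in each set;
and with $u,v$ they induce $S$. So one of the two sets is $mJ$-free. By \ref{css}, applied to $mJ$ and $J^2$, it is a union of boundedly many
sets that are stable or $J$-free, and so has $\beta$ bounded. This proves (1).

\bigskip
Let $\delta$ refer to this gauge, and let $d$ be as in \ref{degen}. Put $e=c(b_0+1)$ and $a=d+e+b_0+c(c+2)$, and define
\[
W=\{v:\beta(N(v))\le a\},\qquad U=\{v:\beta(N(v))>(t+2)a\}.
\]
By \ref{local}, $\beta(V(G)\setminus U)$ is bounded, so it remains to bound $\beta(U)$. For $u\in U$, let $\F(u)$ be the set of blocks $Y$ of $W$
such that $\beta(Y)>e$ and $u$ has a neighbour in $Y$.

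\step{2}{$\F(u)\ne\emptyset$ for every $u\in U$.}
Suppose not; then $\beta(N(u)\cap W)\le e+b_0$. Let $X$ be the set of $v\in N(u)\setminus W$ with $\delta(u,v)>c$. By \ref{near},
$\beta(N(u)\setminus X)\le e+b_0+c$, and so $X\ne\emptyset$. By \ref{degen}, some $v\in X$ has $\beta(N(v)\cap X)\le d$. Since $\delta(v,u)\le c$,
it follows that $\beta(N(v))\le d+e+b_0+2c\le a$, contrary to $v\notin W$. This proves (2).

\step{3}{If $u\in U$ and $Y\in\F(u)$, then $A=N(u)\cap Y$ satisfies the hypothesis of \ref{spread}.}
Suppose that $y\in A$, and that $R\subseteq(N(y)\cap Y)\setminus A$ is stable, with $|R|=t$. Since $R\cup\{y\}\subseteq W$, the neighbours of $u$ with
no neighbour in $R\cup\{y\}$ form a set with $\beta>a\ge c$. It includes a stable set of size $t$, and so $u,y$ are the centres of a copy
of $S$, a contradiction. This proves (3).

\bigskip
Partition $U$ according to the value of $\F(u)$, and order the parts by inclusion of these values. We claim that this is a $(c,t)$-ordering.
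By (3) and \ref{spread}, $\beta(Y\setminus N(u))\le b_0$ for all $Y\in\F(u)$. So by (2) and \ref{near}, every part has $\beta\le c$.
If $Y\in\F(u)\setminus\F(v)$ then $\delta(u,v)>e-b_0\ge c$; so by (1), incomparable parts are anticomplete.

Finally, suppose that $v_0,\ldots,v_t\in U$ are pairwise nonadjacent, with $\F(v_0)\subsetneq\cdots\subsetneq\F(v_t)$. Choose $Y\in\F(v_0)$ and
$Y'\in\F(v_t)\setminus\F(v_{t-1})$. By \ref{spread}, and since $s>t(t+1)$, some $y\in Y$ is adjacent to all of $v_0,\ldots,v_t$, and $v_t$ has
$t$ pairwise nonadjacent neighbours in $Y'$. These vertices, with $y,v_0,\ldots,v_t$, induce $S$, a contradiction. So the claim holds, and
$\beta(U)\le c\kappa(t)$ by \ref{order}. This proves \ref{join2}.~\bbox

\section{Graphs that are connected and anticonnected}

The bound in \ref{join} grows with the number of joins, and so we need a different argument for graphs in which joins are nested to unbounded depth.
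Seinsche~\cite{seinsche} proved that no $P_4$-free graph with more than one vertex is both connected and anticonnected. Here we prove an
analogue for double stars. Say that $v$ {\em splits} $(P,Q)$ if $P\subseteq N(v)$ and $Q\subseteq M(v)$.

\begin{thm}\label{structure}
There exists $c$ such that every non-null, connected and anticonnected $(S,\co S)$-free graph has a vertex $v$ for which either
\begin{itemize}
\item $v$ splits no complete pair $(P,Q)$ with $\zeta(P),\zeta(Q)>c$; or
\item $v$ splits no anticomplete pair $(P,Q)$ with $\zeta(P),\zeta(Q)>c$.
\end{itemize}
\end{thm}

We start with a lemma. Its method, combining the minimax theorem with VC-dimension, is that of \cite{abkkw}.

\begin{thm}\label{net}
There exists $k$ such that every non-null $(S,\co S)$-free graph $G$ has a set $R$ of at most $k$ vertices with no common neighbour in $G$,
or with no common neighbour in $\co G$.
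\end{thm}
\Proof
Suppose that the sets $N(v)$ shatter a very large set. By Ramsey's theorem they shatter a large clique or stable set. By passing to half of it,
we obtain a large clique or stable set $I$, every subset of which equals $N(v)\cap I$ for some $v\notin I$. This property is preserved under
complementation, so suppose that $I$ is stable. Choose $x\in I$, disjoint $t$-subsets $A_0,\ldots,A_t$ of $I\setminus\{x\}$, and vertices $v_i\notin I$ with
$N(v_i)\cap I=A_i\cup\{x\}$. If two of the $v_i$ are adjacent, they are the centres of a copy of $S$; and if not, then $x,v_0$ are.
So the sets $N(v)$ have bounded VC-dimension, and so do their complements.

Since the adjacency matrix is symmetric, the minimax theorem gives a probability distribution on $V(G)$ such that either every $N(v)$, or every
$V(G)\setminus N(v)$, has probability at least $1/2$. By the $\varepsilon$-net theorem~\cite{hw}, in a family of bounded VC-dimension the members
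with probability at least $1/2$ can all be met by a set of bounded size. Take $R$ to be such a set. This proves \ref{net}.~\bbox

\noindent{\bf Proof of \ref{structure}.}\ \
Suppose that for each $n\ge1$ there is a counterexample $G_n$ with $c=n$. We pass to an ultraproduct, as follows. Fix a nonprincipal ultrafilter on
the positive integers, to which ``almost all'' will refer. In this proof, a {\em vertex} is a sequence $(v_n)$ with $v_n\in V(G_n)$, and a {\em set} is a sequence $(X_n)$ with
$X_n\subseteq V(G_n)$. Operations are performed termwise, and equality, adjacency, inclusion, completeness and so on are said to hold if they hold for
almost all $n$. A set is {\em small} if for some $k$ we have $\zeta(X_n)\le k$ for almost all $n$, and is {\em big} otherwise.

A finite union of small sets is small. By \ref{kappa}, a big set includes a clique and a stable set of size $t$. By \ref{pure}, any two big sets
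have big subsets that form a pure pair. To {\em shrink} a big set means to replace it by a big subset; so any finitely many big sets can be shrunk to be
pairwise pure. Every vertex splits a complete pair of big sets, and also an anticomplete pair of big sets. For each vertex $w$, fix a complete pair
$(P_w,Q_w)$ of big sets split by $w$. Two sets are {\em linked} if they have big subsets that are complete to each other.
Our hypotheses are invariant under complementation, and so (1)--(5) below hold in the complement too.

\step{1}{Let $(P,Q)$ be a pure pair of big sets, let $u$ split $(P,Q)$, and let $v$ split $(Q,P)$. Then $(P,Q)$ is complete if and only if $u,v$ are adjacent.}
Otherwise $u,v$, with stable subsets or cliques of size $t$ in $P$ and $Q$, induce $S$ or $\co S$. This proves (1).

\step{2}{For every vertex $w$, every big $X\subseteq N(w)$ is linked to $P_w$ or to $Q_w$.}
If not, shrink these three sets so that $X$ is anticomplete to the other two, and take $x\in P_w$. Then $w$ splits $(X,Q_w)$ and its neighbour $x$ splits
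$(Q_w,X)$, contrary to (1). This proves (2).

\bigskip
Let $u$ be any vertex. Call a big set $X$ {\em remote} (from $u$) if $X\cap N(u)$ is small and $X$ is not linked to $N(u)$.
Big subsets of remote sets are remote. A big set that is not remote has a big subset that includes no remote set.

\step{3}{If $X$ is remote, and $X'$ is big and complete to $X$, then $X'$ is remote.}
Since $X$ is not linked to $N(u)$, the set $X'\cap N(u)$ is small. Suppose that $P\subseteq N(u)$ and $Q\subseteq X'$ are big and complete to each other.
By shrinking, we may assume that $X,Q\subseteq M(u)$ and that $X$ is anticomplete to $P$. Then $u$ splits $(P,Q)$ and any $x\in X$ splits $(Q,P)$, contrary to (1).
This proves (3).

\step{4}{No neighbourhood includes a remote set.}
Call $w$ {\em far} if $N(w)$ includes a remote set. Let $w$ be far. By (2) and (3), one of $P_w,Q_w$ includes a remote set, and so by (3) both are remote.
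By (2) and (3) again, every big subset of $N(w)$ includes a remote set. Hence $N(w)$ is remote.

Suppose that a neighbour $w'$ of $w$ is not far. Then $N(w)\cap N(w')$ is small, so there is a pure pair of big sets $P\subseteq N(w)\cap M(w')$ and
$Q\subseteq N(w')\cap M(w)$. It is complete by (1), and so $Q$ is remote by (3), a contradiction. Thus all neighbours of far vertices are far.

Since $u$ is not far, no vertex at finite distance from $u$ is far. Also, if $w$ is not far then $N(w)$ is not remote, and so $w$ has distance at most three
from $u$. Consequently no vertex has distance exactly four from $u$. Since each $G_n$ is connected, it follows that for almost all $n$, all vertices of $G_n$ are within distance
three of $u_n$. So no vertex is far. This proves (4).

\bigskip
The {\em pattern} of a finite family of pairwise pure big sets is the graph on the family whose edges are the complete pairs.

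\step{5}{Let $X_1,\ldots,X_k$ be pairwise pure big sets, each included in a neighbourhood, and with anticonnected pattern. Then they can be shrunk so that some big set is complete to all of them.}
By (4), we may shrink each $X_i$ so that it is included in $N(u)$, or is complete to a big subset of $N(u)$. By (2), every big subset of $N(u)$ has a
big subset complete to a big subset of $P_u$ or of $Q_u$. So, after more shrinking, $X_1,\ldots,X_k$ belong to a finite family of big sets, including
$P_u$ and $Q_u$, in which any two members are joined by a sequence of complete pairs. Shrink its members to be pairwise pure. Its pattern is connected.

The pattern is also $P_4$-free: if $A,B,B',A'$ formed an induced path in this order, then a vertex of $B$, a vertex of $B'$ and the pair $(A,A')$ would violate (1).
By Seinsche's theorem, the pattern has at least two anticomponents. One of them contains all of $X_1,\ldots,X_k$, and any member of another is as required.
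This proves (5).

\bigskip
By \ref{net}, and taking complements if necessary, there is a finite collection $R$ of vertices with $C(R)$ small. Choose $R$ minimal; then $|R|\ge2$. For
$r\in R$ the set $X_r=C(R\setminus\{r\})\cap M(r)$ is big. Shrink these sets to be pairwise pure. For distinct $r,r'\in R$, the vertex $r$ splits $(X_{r'},X_r)$.
So by (1), the pattern of the sets $X_r$ is the graph induced on $R$.

Suppose that this graph is anticonnected. By (5), we may assume that a big set $X$ is complete to every $X_r$. Let $r\in R$, let $r'\in R\setminus\{r\}$ be nonadjacent to $r$,
and let $x\in X_r$. Then $r$ splits the complete pair $(X_{r'},X\cap M(r))$, and $x$ splits the reverse pair. Since $r,x$ are nonadjacent, (1) shows that
$X\cap M(r)$ is small. This holds for all $r\in R$, so $C(R)$ is big, a contradiction.

Hence the graph induced on $R$ is connected. Since $X_r\subseteq M(r)$, we may apply (5) in the complement, and assume that a big set $X$ is anticomplete to every $X_r$.
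Let $r\in R$, let $r'\in R$ be adjacent to $r$, and let $x\in X_{r'}$. Then $r$ splits the anticomplete pair $(X\cap N(r),X_r)$, and its neighbour $x$ splits the reverse
pair; so $X\cap N(r)$ is small. Therefore some $w\in X\setminus R$ has no neighbour in $R$.

For each $r\in R$ the set $N(w)\cap N(r)$ is big, because otherwise (1) would make $N(w)$ remote from $r$, contrary to (4). Let $r,r'\in R$ be adjacent, and suppose that
$Q=N(w)\cap N(r)\cap M(r')$ is big. Shrink $Q$ and $X_r$ to a pure pair. Both $r$ and $w$ split $(Q,X_r)$, and $r'$ splits $(X_r,Q)$. Since $r'$ is adjacent to $r$ and not to $w$,
this violates (1). So $Q$ is small. As $R$ is connected, it follows that all but a small part of $N(w)\cap N(r)$ lies in $C(R)$. Thus again $C(R)$ is big, a contradiction.
This proves \ref{structure}.~\bbox

\section{Excluding a double star and its complement}

Now we put the last two sections together.

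\begin{thm}\label{base}
$\beta$ is bounded on the class of $(S,\co S)$-free graphs.
\end{thm}
\Proof
Let $c\ge\kappa(t)$ be an integer satisfying \ref{structure}; thus every set with $\zeta>c$ includes a stable set of size $t$. Put $q=c+2$. By \ref{kappa} and \ref{join} with $J=qK_1$,
$\beta$ is bounded on the $(S,\co S,\co{qK_q})$-free graphs, and hence on the $(S,\co S,qK_q)$-free graphs. By \ref{join} again, there exists $b$ such that every
$(S,\co S,(qK_q)^2)$-free graph has $\beta\le b$. By \ref{pure} there is an integer $a$ such that every set with $\zeta>a$ includes a set of $(c+1)^2$ vertices with $\zeta>c$.
Let $m$ be sufficiently large in terms of $c$ and $t$.

Let $G$ be $(S,\co S)$-free. We build a rooted tree whose {\em nodes} are subsets of $V(G)$, with root $V(G)$. At each nonempty node $X$ we use the first of the following rules that applies.
\begin{itemize}
\item If some $v\in X$ has $\zeta(N(v)\cap X)\le m$ or $\zeta(M(v)\cap X)\le m$, put one such $v$ in $V_1$ or $V_2$ respectively, and give $X$ the single child $X\setminus\{v\}$.
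\item If $X$ is the union of a pure pair of nonempty sets, make these its two children. If the pair is complete, call $X$ a {\em join node}.
\item Otherwise apply \ref{structure} to $X$. Put the resulting vertex $v$ in $V_3$ or $V_4$, according as the first or second outcome holds, and give $X$ the single child $X\setminus\{v\}$.
\end{itemize}
Then $G[V_1]$ and the complement of $G[V_2]$ are $m$-simple. By \ref{simple} and the symmetry under complementation, it suffices to bound $\beta(V_3)$.

For $v\in V_3$, let $X_v$ be the node at which $v$ is removed. Both $N(v)\cap X_v$ and $M(v)\cap X_v$ have $\zeta>m$, and $v$ splits no complete pair of subsets of $X_v$ that both have $\zeta>c$.
Also, since the first rule does not apply at a join node, both its children have $\zeta>m$. Say that $v$ {\em covers} a set $Y$ if $\zeta(Y\setminus N(v))\le2c$.

\step{1}{Let $v\in V_3$, and let $Y\subseteq X_v$ be a join node not covered by $v$. Then $\zeta(Y\cap N(v))\le2c$, and $v$ has no neighbour in $Y\cap V_3$.}
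Let $Y',Y''$ be the children of $Y$. We may assume that $\zeta(Y'\cap M(v))>c$. Then $\zeta(Y''\cap N(v))\le c$; so $\zeta(Y''\cap M(v))>c$, and so $\zeta(Y'\cap N(v))\le c$.
This gives the first assertion.

Suppose that $y\in Y\cap V_3$ is adjacent to $v$; after relabelling, $y\in Y'$. The sets $P=Y''\cap M(v)$ and $Q=Y'\cap M(y)\cap M(v)$ have $\zeta>m-2c$, the latter because
$X_y\subseteq Y'$. Choose $R\subseteq N(v)\cap X_v$, complete or anticomplete to $y$, with $\zeta(R)\ge(m-1)/2$. By two applications of \ref{pure}, we may replace $P,Q,R$ by subsets with $\zeta>c$ such that
$(R,P)$ and $(R,Q)$ are pure. Since $v$ splits both pairs, they are anticomplete. If $y$ is anticomplete to $R$, then $v,y$ are the centres of a copy of $S$ with leaves in $R\cup P$.
If $y$ is complete to $R$, then $y$ and a vertex of $P$ are the centres of a copy of $S$ with leaves in $R\cup Q$. Both are impossible. This proves (1).

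\bigskip
For $v\in V_3$, consider the maximal join nodes included in $X_v$, and let $\F(v)$ be the set of those covered by $v$. Let $U_0,U_1,U_2$ be the sets of $v\in V_3$ for which $|\F(v)|$ is zero, one, and
at least two, respectively.

Given a node $X$ that is not a join node, let $Y_1,\ldots,Y_k$ be the maximal join nodes included in $X$, and let $Z=(X\cap V_3)\setminus(Y_1\cup\cdots\cup Y_k)$. We keep this notation for the rest of the proof.
From the construction, $Y_1,\ldots,Y_k$ are pairwise anticomplete; and for $v\in Z$, each $Y_i$ is either included in $X_v$ or anticomplete to it, and $\F(v)\subseteq\{Y_1,\ldots,Y_k\}$. So if $v\in Z$ and
$Y_i\notin\F(v)$, both conclusions of (1) hold for $v$ and $Y_i$.

\step{2}{$\beta(Z)\le b$; and if $v,v'\in Z$ are adjacent, then one of $\F(v),\F(v')$ includes the other.}
Suppose that $W\subseteq Z$ induces $(qK_q)^2$. The smallest node including $W$ is not a join node, and $W$ is connected; so this node is $X_v$ for some $v\in W$.
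But $v$ splits a complete pair in $W$ whose members induce $qK_q$ and $(q-1)K_q$, and both have $\zeta>c$, a contradiction. Hence $\beta(Z)\le b$.
If $Y_i\in\F(v)\setminus\F(v')$ and $Y_j\in\F(v')\setminus\F(v)$, then $Y_i\cap N(v)\cap M(v')$ and $Y_j\cap N(v')\cap M(v)$ both have $\zeta>m-4c\ge c$, and $v,v'$ are the centres of a copy of $S$.
This proves (2).

\step{3}{For every node $X$, we have $\beta(X\cap U_0)\le b$, and the complement of $G[X\cap U_1]$ is $(a+2c)$-simple.}
We use induction on $|X|$. Both statements pass from the children of a join node to the node, so we may assume that $X$ is not a join node. The sets $Z\cap U_0$ and $Y_i\cap U_0$ $(1\le i\le k)$ are
pairwise anticomplete, and the first statement follows from (2).

Let $A_i$ be the set of $v\in Z$ with $\F(v)=\{Y_i\}$. By (1) and (2), the sets $A_i\cup(Y_i\cap U_1)$ are pairwise anticomplete, and their union is $X\cap U_1$; so we may treat each separately.
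Let $v\in A_i$, and suppose that $\zeta(M(v)\cap A_i\cap X_v)>a$. Choose a subset $Q$ of this set with $|Q|=(c+1)^2$ and $\zeta(Q)>c$. Every vertex of $Q\cup\{v\}$ covers $Y_i$, and $m$ is large, so
$P=Y_i\cap C(Q\cup\{v\})$ has $\zeta(P)>c$. But $v$ splits $(P,Q)$, a contradiction. Now the nodes $X_v$ $(v\in A_i)$ all include $Y_i$, and so are nested. Add the vertices of $A_i$ to $Y_i\cap U_1$ in
increasing order of $X_v$. When each is added, its set of non-neighbours has $\zeta\le a+2c$. This proves (3).

\step{4}{For every node $X$, the set $X\cap U_2$ has a $(b,2t)$-ordering.}
Again we use induction on $|X|$. At a join node, put all parts from one child below all parts from the other; this works since each stable set lies in one child. Otherwise, take orderings of the sets $Y_i\cap U_2$.
Partition $Z\cap U_2$ according to the value of $\F(v)$, and order these new parts by inclusion of the values. Put each part of $Y_i\cap U_2$ below each new part whose value contains $Y_i$.
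This is a partial order, and by (1) and (2) it satisfies the first two conditions for a $(b,2t)$-ordering.

Let $I$ be a stable set included in the union of a chain. Suppose that $v_0,\ldots,v_t\in I\cap Z$, with $\F(v_0)\subsetneq\cdots\subsetneq\F(v_t)$. These vertices all cover a member of $\F(v_0)$, and so have
a common neighbour $y$ in it. A member of $\F(v_t)\setminus\F(v_{t-1})$ includes a stable set of size $t$ that is complete to $v_t$ and anticomplete to $v_0,\ldots,v_{t-1}$, because $m-2c(t+1)>c$.
So $y,v_t$ are the centres of a copy of $S$, a contradiction. Thus $I$ meets at most $t$ new parts.

The chain has parts from at most one $Y_i$, and we may assume that it has some. If $I\cap Z=\emptyset$ we are done by induction, so let $v\in I\cap Z$. Then $\F(v)$ contains $Y_i$, and also some $Y_j\ne Y_i$.
The stable set $I\cap Y_i$ lies in one child of $Y_i$, and $v$ has a neighbour $x$ in the other. If $|I\cap Y_i|\ge t$, then $x,v$ are the centres of a copy of $S$ with leaves in $I\cap Y_i$ and in $Y_j$.
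So $|I\cap Y_i|<t$, and $I$ meets fewer than $2t$ parts. This proves (4).

\bigskip
Apply (3) and (4) to the root. By \ref{simple} and \ref{order}, $\beta(V_3)$ is bounded. This proves \ref{base}.~\bbox

Finally we obtain \ref{bounded}, which we state again.

\begin{thm}\label{bounded2}
$\beta$ is bounded on the class of admissible graphs.
\end{thm}
\Proof
The graph $\co{tS}$ is the join of $t$ copies of $\co S$. So by \ref{base}, and \ref{join} with $J=\co S$, $\beta$ is bounded on the admissible $S$-free graphs. By taking complements,
it is bounded on the admissible $\co S$-free graphs. By \ref{css}, every admissible graph can be partitioned into boundedly many graphs of these two kinds. This proves \ref{bounded2}.~\bbox

\section{Gy\'arf\'as's question}

It remains to deduce the two results of the introduction. The first is contained in the following.

\begin{thm}\label{main2}
If $H_1,H_2$ are $P_5$-free forests, then the class of $(H_1,\co{H_2})$-free graphs is linearly $\chi$-bounded. If neither $H$ nor $\co H$ is a $P_5$-free forest, then the class of
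$(H,\co H)$-free graphs is not linearly $\chi$-bounded.
\end{thm}
\Proof
For the first statement, choose $t$ such that $tS_t$ contains $H_1$ and $H_2$, and apply \ref{bounded2}.

For the second, suppose first that both $H$ and $\co H$ have cycles. Then all graphs of large enough girth are $(H,\co H)$-free, and these have $\omega\le2$ and unbounded chromatic number~\cite{erdos}.
So we may assume that $H$ contains $P_5$, and we use the construction of \cite{fgmt}. Let $G_0=K_1$, and let $G_{k+1}$ be obtained by substituting $G_k$ for each vertex of the five-cycle $C_5$.
Neither $P_5$ nor $\co{P_5}$ can be obtained from smaller graphs by substitution, so $G_k$ contains neither of them. It has $5^k$ vertices and $\alpha(G_k)=\omega(G_k)=2^k$, and therefore
$\chi(G_k)\ge(5/2)^k=\omega(G_k)^\gamma$. This proves \ref{main2}.~\bbox

The same graphs show that \ref{p5}, restated below, is best possible up to a constant factor.

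\begin{thm}\label{p52}
Every non-null $(P_5,\co{P_5})$-free graph $G$ satisfies $\chi(G)\le g(\omega(G))$, where $g(x)=(4x^\gamma-1)/3$.
\end{thm}
\Proof
We use induction on $|V(G)|$; since $g(1)=1$, we may assume that $|V(G)|\ge2$. Choose $H$ minimal with at least two vertices such that $G$ is obtained by substituting non-null graphs $G_v$ for the vertices $v$ of $H$.
Then $H$ is $(P_5,\co{P_5})$-free, and cannot be obtained from smaller graphs by substitution. Fouquet~\cite{fouquet} proved that such a graph either is $C_5$ or is $C_5$-free. In the second case it has no odd hole
or odd antihole, and so is perfect~\cite{spgt}.

Let $w=\omega(G)$, $w_v=\omega(G_v)$ and $x_v=\chi(G_v)$; thus $x_v\le g(w_v)$. Since $g$ is increasing and superadditive, $\sum_{v\in K}x_v\le g(w)$ for every clique $K$ of $H$. If $H$ is perfect, the result follows
from Lov\'asz's theorem~\cite{lovasz} that substituting cliques into a perfect graph gives a perfect graph.

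So let $H=C_5$. The vector $(w_v/w)$ lies in the polytope defined by $y_v\ge0$ for all $v$ and $y_u+y_v\le1$ for all edges $uv$. Its vertices are the incidence vectors of stable sets and the vector with all entries $1/2$.
Since $5\cdot2^{-\gamma}=2$, convexity gives $\sum w_v^\gamma\le2w^\gamma$. Hence
\[
\Big\lceil\tfrac12\sum x_v\Big\rceil\le\tfrac12\Big(1+\sum g(w_v)\Big)=\tfrac13\Big(2\sum w_v^\gamma-1\Big)\le g(w).
\]
Put $k=\lfloor g(w)\rfloor$. Then $\sum x_v\le2k$, and $x_u+x_v\le k$ for every edge $uv$. We may increase the integers $x_v$, keeping the edge inequalities, until $\sum x_v=2k$; for if none can be increased, then two disjoint edges
have sum $k$. Now give the five vertices, in cyclic order, consecutive intervals of $\mathbb Z/k\mathbb Z$ of lengths $x_v$. Adjacent vertices receive disjoint intervals, and so $\chi(G)\le k$.
This proves \ref{p52}.~\bbox

\end{document}
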